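\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1.} {\it #2}\par\medskip}
\newcommand{\done}[1]{\par\hfill This proves #1.\par\medskip}
\newcommand{\Lh}{\hat L}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{Multi-phase Whitham systems and deformations over Cantor sets.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study deformations of Dubrovin--Zhang type for multi-phase Whitham systems. Maltsev's construction assumes that the multi-phase solutions fill an open set of parameters, and that the equations for all corrections can be solved in spite of small divisors. We replace the open set by a closed set of positive measure. For nonlinear Klein--Gordon systems with $m\le d+1$ phases in $d$ space dimensions we then prove the solvability, at any amplitude, outside a set of parameters of arbitrarily small measure. For scalar equations such as the $\varphi^4$ model we also construct the required families, at small amplitude. This gives an unconditional all-order deformation of the multi-phase Whitham system of a non-integrable equation, including the two-phase case of Ablowitz and Benney.
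\end{abstract}

\section{Introduction.}

The Whitham method \cite{whitham,luke} describes slowly varying multi-phase solutions of a system
\begin{equation}\label{sys}
F(\varphi,\varphi_t,\varphi_{x^1},\dots,\varphi_{x^d},\dots)=0 .
\end{equation}
Here $F$ is smooth, has finite order and has as many components as the real vector $\varphi$. An $m$-phase solution is
$$\varphi=\Phi(k_1x^1+\dots+k_dx^d+\omega t+\theta_0,\,U),\qquad k_i,\omega\in\mathbb R^m ,$$
where $\Phi(\cdot,U)$ is a function on the torus $\mathbb T^m$ satisfying
\begin{equation}\label{prof}
F(\Phi,\ \omega\cdot\partial_\theta\Phi,\ k_1\cdot\partial_\theta\Phi,\ \dots)=0 .
\end{equation}
The parameters $U=(k,\omega,n)$ are the wave numbers, the frequencies and $s\ge0$ further parameters $n$. We denote the linearization of (\ref{prof}) by $\Lh$, and the average of $f\cdot\bar g$ over $\mathbb T^m$ by $(f,g)$.

Put $X=\epsilon x$, $T=\epsilon t$, $k_i=S_{X^i}$, $\omega=S_T$, and look for
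$$\varphi=\Phi(S/\epsilon+\theta,U)+\sum_{j\ge1}\epsilon^j\Phi_{(j)}(S/\epsilon+\theta,X,T).$$
The corrections obey linear systems
\begin{equation}\label{lin}
\Lh\,\Phi_{(j)}=f_{(j)} .
\end{equation}
The Whitham system consists of the equations $k_{iT}=\omega_{X^i}$ and the orthogonality of $f_{(1)}$ to the left null vectors of $\Lh$. It is called non-degenerate if it can be solved for $\omega_T$ and $n_T$.

For $d=1$ and a non-degenerate hyperbolic Whitham system, Maltsev \cite{M} showed that the orthogonality conditions of all orders define a deformation of this system in the form used by Dubrovin and Zhang \cite{DZ}. He also showed that a change of the initial phases of $\Phi$ changes the deformation by a Miura transformation. Its Lagrangian and Hamiltonian properties were studied in \cite{MLag,MHam}. The construction assumes that (\ref{prof}) is solved smoothly on an open set of parameters, and that the orthogonality conditions suffice for the solvability of every system (\ref{lin}).

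For $m\ge2$ small divisors stand in the way of both assumptions. The difficulty is already present in the first multi-phase theory, that of Ablowitz and Benney \cite{AB} for the nonlinear Klein--Gordon equation. For integrable equations the finite-gap solutions supply the families \cite{FFM,DM,Kr}, but resonances still have to be dealt with \cite{Dob}. The later papers \cite{M12,Mmulti} note that the series cannot be constructed in the general multi-phase situation, and work with the leading order. The validity theorem of \cite{BKS} concerns plane waves of coupled Schr\"odinger equations, whose phases come from symmetries. On the other hand, the methods of Craig and Wayne \cite{CW} and Bourgain \cite{Bo} give solutions of non-integrable equations on Cantor sets of parameters. See \cite{BB,BB2,BM} for wave equations, and \cite{Wang} for space-time quasi-periodic solutions of Schr\"odinger equations on the line. These works do not treat modulations.

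We shall work on such sets. Let $\Omega$ be an open set of parameters $U$, and let $\mathcal F$ be the space of smooth vector functions on $\mathbb T^m\times\Omega$. Call a non-empty compact set $K\subset\Omega$ {\it thick} if every open set that meets $K$ meets it in positive measure. Any compact set of positive measure has a thick part of the same measure, namely the support of the Lebesgue measure restricted to it.

\stmt{Lemma 1.1}{A smooth function that vanishes on a thick set vanishes there with all its derivatives.}

Proof. If the gradient were non-zero at a point of $K$, then near this point $K$ would lie in a hypersurface and have measure zero. Now apply the same argument to the derivatives.
\done{Lemma 1.1}

\stmt{Definition 1.1}{A function $\Phi\in\mathcal F$ is a regular family over a thick set $K$ if there are $\kappa^{(1)},\dots,\kappa^{(m+s)}\in\mathcal F$ with the following properties.

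1) For $U\in K$ the function $\Phi$ solves (\ref{prof}), and its $m+s$ derivatives $\Phi_\theta$, $\Phi_n$ form a basis of the kernel of $\Lh$ in smooth functions.

2) For $U\in K$ the $\kappa^{(q)}$ are linearly independent and orthogonal to the range of $\Lh$.

3) If $f\in\mathcal F$ is orthogonal to all $\kappa^{(q)}$ for $U\in K$, then there is $\psi\in\mathcal F$ with $\Lh\psi=f$ for $U\in K$.}

When $K$ is a ball, this is the setting of \cite{M}, and 3) is the solvability assumption stated for all right-hand sides. Our results are the following.

\begin{itemize}
\item The deformation exists over every thick set on which the family is regular and the Whitham system is non-degenerate. It is unique up to Miura transformations, and hyperbolicity is not needed (Theorem 2.1).
\item For Klein--Gordon systems with $m\le d+1$, conditions 2) and 3) follow from 1) after removing a set of arbitrarily small measure. The potential and the amplitude are arbitrary (Theorem 4.1). For indefinite wave operators on the torus the remaining set is necessarily nowhere dense (Theorem 4.2).
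\item For analytic scalar equations $\varphi_{tt}-\Delta\varphi+\varphi+c\varphi^3+O(\varphi^4)=0$, $c\ne0$, all the hypotheses hold for most parameters of small $m$-phase waves, $2\le m\le d+1$ (Theorem 5.1). The amplitude does not depend on $\epsilon$.
\end{itemize}

To our knowledge, the last statement is the first all-order multi-phase Whitham expansion for a non-integrable scalar equation of fixed nonlinearity in which nothing is assumed. As in \cite{M}, the expansions are asymptotic solutions: we estimate their discrepancy, and not their distance from exact solutions.

The recursion of Section 2 is that of \cite{M}, combined with Lemma 1.1. The main work is in Sections 3--5. There we use Bourgain's separation of singular sites \cite{Bo}, the Newton scheme of \cite{CW,Bo}, eigenvalue variation as in \cite{BB,BB2}, and the idea of smooth interpolation over Cantor sets \cite{Po}. We prove the versions that we need.

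\section{The deformation over a thick set.}

A differential polynomial is a polynomial in the $X$-derivatives of $k,\omega,n$, with coefficients smooth in $U$ or in $(\theta,U)$. The derivatives of $k_i=S_{X^i}$ are subject to the equality of mixed derivatives. Each $X$-differentiation has degree one. We write $A\approx B$ if the coefficients of $A$ and $B$ agree for $U\in K$. By Lemma 1.1 this relation can be differentiated.

Put formally $\epsilon=1$ and consider series
\begin{gather}
S_T=\omega,\qquad \omega_T=\sum_{j\ge1}\sigma_{(j)},\qquad n_T=\sum_{j\ge1}\eta_{(j)},\label{def}\\
\Psi=\Phi+\sum_{j\ge1}\Phi_{(j)},\label{psi}
\end{gather}
whose terms are differential polynomials of degree $j$. System (\ref{def}) defines a derivation $D_T$ commuting with $\partial_X$. Substitute $\varphi=\Psi(S+\theta,\dots)$ in (\ref{sys}). This replaces $\partial_t$ and $\partial_{x^i}$ by the commuting operators
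$$\omega\cdot\partial_\theta+D_T,\qquad k_i\cdot\partial_\theta+\partial_{X^i},$$
and Taylor's formula expands $F$ into terms $\mathcal E_{(j)}$ of degree $j$.

\stmt{Definition 2.1}{The pair (\ref{def}), (\ref{psi}) is a deformation over $K$ if $\mathcal E_{(j)}\approx0$ for all $j\ge0$. It is normalized if, on $K$, every $\Phi_{(j)}$ with $j\ge1$ is orthogonal to $\Phi_\theta$ and $\Phi_n$.}

\stmt{Theorem 2.1}{Let $\Phi$ be regular over $K$, and let its Whitham system be non-degenerate on $K$. Then a normalized deformation over $K$ exists and is unique up to $\approx$. Its part of degree one is the Whitham system.

Any deformation over $K$ with leading term $\Phi(\theta+\theta_0(U),U)$, normalized or not, is reduced to this one by a Miura transformation
$$S\mapsto S+\theta_0(U)+\sum_{j\ge1}S_{(j)},\qquad n\mapsto n+\sum_{j\ge1}n_{(j)},$$
where $S_{(j)},n_{(j)}$ are differential polynomials of degree $j$.}

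Proof. We have $\mathcal E_{(0)}\approx0$ by 1). The terms $\sigma_{(j)},\eta_{(j)}$ contribute to degree $j$ only when $D_T$ is applied once and all other factors have degree zero. Hence
\begin{equation}\label{Ej}
\mathcal E_{(j)}=\Lh\Phi_{(j)}+\mathcal A\,(\sigma_{(j)},\eta_{(j)})^{\top}+\mathcal B_{(j)} .
\end{equation}
Here $\mathcal A(\theta,U)$ does not depend on $j$, and $\mathcal B_{(j)}$ is polynomial in the terms of lower degree and their derivatives. Non-degeneracy means that the square matrix $(\kappa^{(q)},\mathcal A)$ is invertible on $K$.

Pairing (\ref{Ej}) with the $\kappa^{(q)}$ therefore determines $\sigma_{(j)},\eta_{(j)}$ on $K$. They extend smoothly to $\Omega$, because the inverse matrix is smooth near $K$ and can be multiplied by a cutoff. Condition 3), applied to the coefficient of each monomial, gives $\Phi_{(j)}$. We normalize it by subtracting its projection on $\Phi_\theta,\Phi_n$. By 1), this fixes $\Phi_{(j)}$ on $K$. By Lemma 1.1, the values of $\mathcal B_{(j+1)}$ on $K$ do not depend on the extensions chosen. Existence and uniqueness follow by induction.

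For the last statement, first replace $S$ by $S+\theta_0(U)$, which makes the leading term $\Phi$. Suppose that the terms of degree less than $j$ are normalized, and that the projection of $\Phi_{(j)}$ on the kernel is $u\cdot\Phi_\theta+u'\cdot\Phi_n$. Take as new variables
$$S+u,\qquad k_i+\partial_{X^i}u,\qquad \omega+D_Tu,\qquad n+u' .$$
This substitution is invertible as a formal series, preserves the form (\ref{def}), and preserves $\approx$ by Lemma 1.1. It leaves the lower terms of $\Psi$ unchanged and normalizes $\Phi_{(j)}$. The composition of these substitutions stabilizes in each degree, and uniqueness applies to the result.
\done{Theorem 2.1}

Condition 3) was used only for the right-hand sides that arise in the recursion. Thus the theorem contains the construction of \cite{M}. Although $K$ may be nowhere dense, the deformation controls modulations that leave $K$.

\stmt{Corollary 2.1}{Under the hypotheses of Theorem 2.1, let smooth Cauchy data for $S,\omega,n$ be given on a closed ball in the $X$-space, with parameters $U_0(X)\in\Omega$. There are smooth $S(X,T,\epsilon)$, $n(X,T,\epsilon)$ with these data, and functions
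$$\varphi^\epsilon\sim\Phi(S/\epsilon,U)+\sum_{j\ge1}\epsilon^j\Phi_{(j)}(S/\epsilon,U,U_X,\dots),$$
such that for small $\epsilon,|T|$ and every $p$
$$|F(\varphi^\epsilon)|\le C_p\bigl(\epsilon+|T|+\dist(U_0(X),K)\bigr)^p .$$}

Proof. Give $\sigma_{(j)},\eta_{(j)}$ the weight $\epsilon^{j-1}$. Then (\ref{def}) determines the Taylor series of $S,n$ in $(T,\epsilon)$. By Borel's lemma they are the series of smooth functions, which satisfy (\ref{def}) with an error $O((\epsilon+|T|)^\infty)$, together with derivatives. Sum the series for $\Psi$ by the same lemma. Then
$$F(\varphi^\epsilon)=\sum_{j<p}\epsilon^j\mathcal E_{(j)}+O((\epsilon+|T|)^p),$$
and $\mathcal E_{(j)}=O(\dist(U,K)^p)$ by Lemma 1.1.
\done{Corollary 2.1}

In particular, if $U_0(0)\in K$, the discrepancy is $O(\epsilon^\infty)$ in the region $|x|+|t|\le\epsilon^{-1+\epsilon_0}$, for any fixed $\epsilon_0>0$.

\section{Small divisors for the Klein--Gordon equation.}

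From now on $m\le d+1$ and (\ref{sys}) is the system
\begin{equation}\label{KG}
\varphi_{tt}-\Delta\varphi+\nabla V(\varphi)=0 .
\end{equation}
Introduce the quadratic form $Q(l)=(\omega\cdot l)^2-\sum_i(k_i\cdot l)^2$. The operator $\Lh=Q(\partial_\theta)+W$, where $W=V''(\Phi)$, is symmetric. Its matrix in the Fourier basis is
$$L_{ll'}=-Q(l)\,\delta_{ll'}+W_{l-l'},\qquad l,l'\in\mathbb Z^m .$$
We write $L_\Lambda$ for its restriction to $\Lambda\subset\mathbb Z^m$, and put $\langle l\rangle=1+|l|$. Operator norms without a subscript are taken in $\ell^2$.

Let $Z$ be the matrix with rows $\omega,k_1,\dots,k_d$. Then $Q=Z^\top I_{1,d}Z$, where $I_{1,d}=\operatorname{diag}(1,-1,\dots,-1)$. For almost all $U$ the rank of $Z$ is $m$. At such points $Z\mapsto Q$ is a submersion: the variation $\frac12I_{1,d}Z(Z^\top Z)^{-1}H$ of $Z$ changes $Q$ by the symmetric matrix $H$.

Put $\nu=m(m^2+2)$. Let $D_\gamma$ be the set of real forms such that
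\begin{equation}\label{dio}
\bigl|\det\bigl(Q(z_i,z_{i'})\bigr)\bigr|\ge\gamma\,(\max_i|z_i|)^{-\nu}
\end{equation}
for every linearly independent system of vectors $z_i\in\mathbb Z^m$. All forms below range over a fixed bounded set.

\stmt{Lemma 3.1}{The forms outside $D_\gamma$ have measure $O(\gamma^{1/m})$. The same bound holds uniformly for the measure in the off-diagonal entries, when the diagonal is fixed in $[1/2,3/2]^m$.}

Proof. The determinant in (\ref{dio}) is a polynomial of degree at most $m$ in the entries of $Q$. It is at least $2^{-m}$ at every diagonal form with entries in $[1/2,3/2]$. By the Remez inequality \cite{BG}, a polynomial of degree at most $m$ whose supremum on a given cube is at least $2^{-m}$ has modulus less than $x$ on a subset of measure $O(x^{1/m})$. There are $O(R^{m^2})$ systems with $R\le\max|z_i|<R+1$, and $\sum_R R^{m^2-\nu/m}<\infty$.
\done{Lemma 3.1}

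Fix $Q_0\in D_\gamma$ and a large number $B$. Call $l$ {\it singular} if $|Q_0(l)|\le B$. Two singular points lie in one {\it cluster} if they are joined by a chain of singular points with steps of length at most $B$. The following is a form of Bourgain's lemma \cite{Bo}.

\stmt{Lemma 3.2}{There is $a=a(m)$ such that, for $B\ge B_0(\gamma)$, every cluster has diameter at most $B^a$.}

Proof. Let $\mathcal C$ be a cluster. For $l\in\mathcal C$ and $R\ge B$, let $E(l,R)$ be the span of the vectors $z=l'-l$ with $l'\in\mathcal C$ and $|z|\le R$. Each of them satisfies
$$2Q_0(l,z)=Q_0(l')-Q_0(l)-Q_0(z)=O(R^2).$$
Choose a basis of $E(l,R)$ among these vectors. By (\ref{dio}) the $Q_0$-orthogonal projection $\pi$ on $E(l,R)$ is defined, and Cramer's rule gives
\begin{equation}\label{proj}
|\pi l|\le C\gamma^{-1}R^{2m+\nu+1}\le R^b/2,\qquad b=2m+\nu+2 .
\end{equation}

Put $R_0=B$ and $R_{j+1}=R_j^{b+1}$, and suppose that the diameter of $\mathcal C$ exceeds $2R_m$. We claim that $\dim E(l,R_j)\ge j+1$ for all $l\in\mathcal C$ and $j\le m$. For $j=0$ this holds because $l$ has a neighbour in $\mathcal C$.

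Assume the claim for some $j<m$, and suppose that $E=E(l,R_{j+1})$ has dimension at most $j+1$. Following a chain from $l$, we find $l'\in\mathcal C$ with $R_j^b<|l'-l|\le R_j^b+B$. Both $E(l,R_j)$ and $E(l',R_j)$ lie in $E$, so both equal $E$. Since $l'-l\in E$, estimate (\ref{proj}) gives $|l'-l|=|\pi l'-\pi l|\le R_j^b$, a contradiction.

The claim is thus established, and for $j=m$ it is impossible. We can take $a=(b+1)^m+1$.
\done{Lemma 3.2}

We next pass from $\ell^2$ bounds to weighted bounds. Let $\mu$ be one of the weights
$$\mu(x)=(1+x)^\zeta,\quad \zeta\ge0,\qquad\text{or}\qquad \mu(x)=e^{\rho\sqrt x},\quad 0\le\rho\le1 .$$
Put $\mu_N(l)=\mu(\max(|l|,\sqrt N))$, and let $\ell^1(\mu_N)$ have the norm $\sum|h_l|\mu_N(l)$. We have $\mu_N(l)\le\mu(|l-l'|)\mu_N(l')$. Moreover, $\mu_N(l)\le C\mu_N(l')$ if $|l-l'|\le N^{1/4}$. For a matrix $H$ define
$$[H]=\sum_{z}\mu(|z|)\langle z\rangle^p\sup_{l-l'=z}|H_{ll'}| .$$
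This norm is submultiplicative and dominates the operator norms in $\ell^2$ and $\ell^1(\mu_N)$. The part of $H$ with $|l-l'|>B$ has norm at most $B^{-p}[H]$ in both spaces.

\stmt{Lemma 3.3}{Let $\tau>0$, $p\ge4a(\tau+m+1)$ and $\Lambda\subset\{|l|\le N\}$. Let $Q$ and $W$, which may be complex, satisfy
$$\|Q-Q_0\|\le N^{-2},\qquad [W]\le M,\qquad \|L_\Lambda^{-1}\|\le4N^\tau ,$$
where $Q_0\in D_\gamma$. Then $\|L_\Lambda^{-1}\|_{\ell^1(\mu_N)}\le CN^{\tau+m}$, with $C$ independent of $N,\Lambda,\rho$.}

Proof. For bounded $N$ the norms are equivalent, so let $N$ be large. Take $B=N^{1/(4a)}$. The clusters then have diameter at most $N^{1/4}$. Split $\Lambda$ into its singular part $\mathcal S$ and the rest $\mathcal R$. On $\mathcal R$ we have $|Q(l)|\ge B-1\ge2M$, and the Neumann series gives $[L_{\mathcal R}^{-1}]\le1/M$. Consider the Schur complement
$$H=L_{\mathcal S}-W_{\mathcal{SR}}L_{\mathcal R}^{-1}W_{\mathcal{RS}} .$$
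Its inverse is a block of $L_\Lambda^{-1}$, so $\|H^{-1}\|\le4N^\tau$.

Write $H=H_0+H_1$, where $H_1$ consists of the entries joining different clusters. In both spaces the norm of $H_1$ is at most $2MB^{-p}\le2MN^{-\tau-m-1}$. Hence $\|H_0^{-1}\|\le8N^\tau$. Each block of $H_0$ contains $O(N^m)$ points, on which $\mu_N$ varies by a bounded factor. Therefore $\|H_0^{-1}\|_{\ell^1(\mu_N)}\le CN^{\tau+m}$. The Neumann series gives the same bound for $H^{-1}$, and the block inversion formula gives it for $L_\Lambda^{-1}$.
\done{Lemma 3.3}

\section{Solvability of the linear systems.}

In this section $V$ is any smooth potential, $\varphi$ has any number of components, and nothing is assumed small. Let $\Phi\in\mathcal F$, and let $K_0\subset\Omega$ be a compact set of positive measure. We first invert $\Lh$ on the high harmonics.

\stmt{Lemma 4.1}{There are a thick set $K\subset K_0$ with $\meas(K_0\setminus K)$ arbitrarily small, a projection $P$ on the harmonics $|l|\le N_0$, and a linear map $J:\mathcal F\to\mathcal F$, acting separately for each $U$, such that
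$$PJf=0,\qquad (1-P)(\Lh Jf-f)=0\quad\text{for } U\in K .$$}

Proof. After discarding a set of small measure, we may assume that $Z$ has rank $m$ on $K_0$. Cover $K_0$ by finitely many closed coordinate boxes in $\Omega$, in each of which the first coordinate $\lambda$ changes $Q$ by $\lambda I$. Choose $N_0$ so that $N_0^2\ge1+\sup|\partial_\lambda W|$ in all boxes.

Let $N$ run over the powers of $2$. Let $\Pi_N$ be the projection on the harmonics $N_0<|l|\le N$, and $L_N$ the corresponding restriction of $L$. Then
$$\partial_\lambda L_N=-|l|^2+\partial_\lambda W\le-1 .$$
So each of the $O(N^m)$ ordered eigenvalues of $L_N$ lies in $[-N^{-\tau},N^{-\tau}]$ only on a $\lambda$-interval of length at most $2N^{-\tau}$. For $\tau=m+1$, the bound $\|L_N^{-1}\|\le N^\tau$ thus fails on a set of measure $O(1/N)$. Let $K$ be the thick part of the compact set
$$\{U\in K_0:\ Q\in D_\gamma,\ \ \|L_N^{-1}\|\le N^\tau\ \text{ for all } N\ge N_1\}.$$
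By Lemma 3.1, $\meas(K_0\setminus K)$ is small if $\gamma$ is small and $N_1$ is a large power of $2$.

Let $O_N$ be the neighbourhood of $K$ of radius $r_N=N^{-\tau-3}$. The $U$-derivatives of $L_N$ are $O(N^2)$. Hence, for $N_1$ large, Lemma 3.3 applies on $O_N$ with $\mu=(1+x)^\zeta$ and any $\zeta$. Differentiating the inverse, we get
$$\|\partial_U^\beta L_N^{-1}\|_{\ell^1(\mu_N)}\le C_{\beta,\zeta}N^{\tau_\beta},\qquad \tau_\beta=(\tau+m+2)(|\beta|+1).$$
Put $|h|_\zeta=\sum|h_l|\langle l\rangle^\zeta$ and $\psi_N=L_N^{-1}\Pi_Nf$. Since $\langle l\rangle^\zeta\le\mu_N(l)\le C N^{\zeta/2}\langle l\rangle^\zeta$,
\begin{equation}\label{half}
|\partial_U^\beta\psi_N|_\zeta\le C_{\beta,\zeta,f}\,N^{\tau_\beta+\zeta/2}\quad\text{on } O_N .
\end{equation}
On $O_{2N}$ we have
$$\psi_{2N}-\psi_N=L_{2N}^{-1}(\Pi_{2N}-\Pi_N)(f-W\psi_N).$$
The function to which $L_{2N}^{-1}$ is applied contains only harmonics $|l|>N$. By (\ref{half}), its derivative $\partial_U^\beta$ has norm $O(N^{\zeta'+\tau_\beta-\zeta/2})$ in $|\cdot|_{\zeta'}$, for every $\zeta\ge\zeta'$. Thus $\psi_{2N}-\psi_N$ is $O(N^{-\infty})$ with all derivatives in $\theta$ and $U$.

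Take cutoffs $\chi_N$, equal to $1$ on $K$ and supported in $O_N$, with $\partial^\beta\chi_N=O(r_N^{-|\beta|})$. Then
$$Jf=\chi_{N_1}\psi_{N_1}+\sum_{N\ge N_1}\chi_{2N}(\psi_{2N}-\psi_N)$$
belongs to $\mathcal F$. On $K$ it equals $\lim\psi_N$, and we pass to the limit in $\Pi_N(\Lh\psi_N-f)=0$.
\done{Lemma 4.1}

\stmt{Theorem 4.1}{Let $m\le d+1$, and let condition 1) of Definition 1.1 hold for (\ref{KG}) on a compact set $K_0$ of positive measure. Then $\Phi$ is regular over thick sets $K\subset K_0$ with $\meas(K_0\setminus K)$ arbitrarily small.}

Proof. Take $\Phi_\theta,\Phi_n$ as the $\kappa^{(q)}$. Condition 2) holds because $\Lh$ is symmetric. Let $K,P,J$ be given by Lemma 4.1. For $v$ in the finite-dimensional range of $P$ put
$$\Gamma v=v-J\Lh v,\qquad \Sigma v=P\Lh\Gamma v .$$
The matrix $\Sigma$ is smooth in $U$. On $K$ we have $\Lh\Gamma v=\Sigma v$ and $P\Gamma v=v$. Hence $(\Sigma v,v')=(\Lh\Gamma v,\Gamma v')$, so $\Sigma$ is symmetric there.

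If $\Sigma v=0$, then $\Gamma v\in\ker\Lh$, and $v$ is a combination of the $P\kappa^{(q)}$. Conversely, $(\Sigma v,P\kappa^{(q)})=(\Lh\Gamma v,\kappa^{(q)})=0$ for all $v$. So the $P\kappa^{(q)}$ span $\ker\Sigma$, and the smooth matrix
$$\Sigma'=\Sigma+\sum_q(\,\cdot\,,P\kappa^{(q)})\,P\kappa^{(q)}$$
is invertible on $K$, and therefore near $K$.

Let $f$ be as in 3), and put $\tilde f=f-\Lh Jf$. On $K$ we have $\tilde f=P\tilde f$, and $\tilde f$ is orthogonal to the $\kappa^{(q)}$, hence to $\ker\Sigma$. So $v=\Sigma'^{-1}P\tilde f$ satisfies $\Sigma v=\tilde f$ on $K$. After multiplication by a cutoff, $\psi=Jf+\Gamma v$ is the required solution.
\done{Theorem 4.1}

The passage to nowhere dense sets cannot be avoided.

\stmt{Theorem 4.2}{Let $m\le d+1$, and let $\Phi$ be a regular family of (\ref{KG}) over $K$. If $Q$ is indefinite for almost all $U\in K$, then $K$ has no interior points.}

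For two phases on the line $\det Q=-(\det Z)^2$, so the hypothesis on $Q$ always holds.

\medskip
Proof. Suppose the contrary. Choose an interior point at which $Z$ has rank $m$ and the form $Q_0$ is indefinite and belongs to some $D_\gamma$. Choose a smooth curve $U(\lambda)$ through it with $Q=Q_0+\lambda I$. On some rational plane $Q_0$ is a product of two real linear forms. By Dirichlet's approximation theorem, $|Q_0(l)|\le C$ for infinitely many $l\in\mathbb Z^m$.

Take such an $l$ with $R=|l|$ large, and put $B=R^{1/(2a)}$. Let $\mathcal C$ be the cluster of $l$, and $\Lambda$ the set of lattice points within distance $B$ of $\mathcal C$. By Lemma 3.2, $R/2\le|l'|\le2R$ on $\Lambda$.

The ordered eigenvalues of $L_\Lambda$ differ by at most $\sup|W|$ from the ordered numbers $-Q_0(l')-\lambda|l'|^2$, repeated once for each component of $\varphi$. The latter decrease at rate at least $R^2/4$, and one of them is bounded by $C$ at $\lambda=0$. Hence $L_\Lambda$ has a unit null vector $h$ for some $\lambda=O(R^{-2})$.

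The points of $\mathcal R=\Lambda\setminus\mathcal C$ are not singular, so $|Q|\ge B-O(1)$ on $\mathcal R$. For $\mu=1$ and each fixed $p$, the norm $[L_{\mathcal R}^{-1}]$ is therefore bounded when $R$ is large. The function $\Lh h$ has no harmonics in $\Lambda$, and outside $\Lambda$ it equals $(W-WL_{\mathcal R}^{-1}W)h|_{\mathcal C}$. This involves only entries joining points at distance greater than $B$. Thus $\|\Lh h\|=O(R^{-\infty})$.

We obtain interior points $U_j$ and unit functions $h_j$ with harmonics in disjoint annuli $R_j/2\le|l|\le2R_j$, such that
$$x_j=\|\Lh(U_j)h_j\|+\sum_q|(\kappa^{(q)}(U_j),h_j)|+e^{-R_j}=O(R_j^{-\infty}).$$
The function $f=\sum\sqrt{x_j}\,h_j$ is smooth. Apply 3) to the real and imaginary parts of its projection orthogonal to the $\kappa^{(q)}$. This gives $f=\Lh\psi+\sum c_q(U)\kappa^{(q)}$ on $K$, with $\psi$ and $c_q$ bounded. Pairing with $h_j$ at $U=U_j$ yields $\sqrt{x_j}\le Cx_j$, which is false for large $j$.
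\done{Theorem 4.2}

\section{Multi-phase waves of non-integrable equations.}

Now let $\varphi$ be scalar, $2\le m\le d+1$, and let $V$ be analytic near zero with
\begin{equation}\label{V}
V'(\varphi)=\varphi+c\varphi^3+O(\varphi^4),\qquad c\ne0 .
\end{equation}
We look for $\Phi=\delta(v+w)$, where $\delta$ is small, $v=\sum A_\alpha\cos\theta^\alpha$ and $A\in[1,2]^m$. In this section $P$ is the projection on the harmonics $\pm e_1,\dots,\pm e_m$, and $Pw=0$. Equation (\ref{prof}) becomes
\begin{equation}\label{u}
\bigl(Q(\partial_\theta)+1\bigr)u+\delta^2g(u)=0,\qquad u=v+w,
\end{equation}
where $g(u)=\delta^{-3}(V'(\delta u)-\delta u)=cu^3+O(\delta)$. Its linearization $L(u)$ has $W=1+\delta^2g'(u)$.

We first treat $\xi=(A,Q)$ as independent parameters. Let $\mathcal G_0$ be the set of $\xi$ such that $Q$ lies in a fixed large box, has diagonal in $[1/2,3/2]^m$, belongs to $D_\gamma$, and satisfies
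\begin{equation}\label{mel}
|1-Q(l)|\ge\gamma\langle l\rangle^{-\nu},\qquad l\ne\pm e_\alpha .
\end{equation}
Here $0<\gamma<1$. Condition (\ref{mel}) is automatic if $l$ has at most one non-zero entry. Otherwise $Q(l)$ depends on some off-diagonal entry with a coefficient of modulus at least $2$. So for each fixed diagonal, (\ref{mel}) excludes measure $O(\gamma)$.

Put $\tau=m+\nu+1$ and $N_j=2^jN_0$. Let $\Pi_j$ and $L_j$ denote the projection and the restriction to the harmonics $|l|\le N_j$, $l\ne\pm e_\alpha$. We choose first $\gamma$, then $N_0$ large, and then $\delta$ small.

\stmt{Lemma 5.1}{There is a real smooth function $w(\theta,\xi)$, even in $\theta$, with $Pw=0$, which is $O(\delta^2)$ with each of its derivatives and has the following property. If $\xi\in\mathcal G_0$ and
\begin{equation}\label{fin}
\|L_j(v+w)^{-1}\|\le N_j^\tau\quad\text{for all } j\ge1,
\end{equation}
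then the projection $1-P$ of (\ref{u}) holds at $\xi$, together with its first derivatives in $\xi$.}

Proof. With $p$ as in Lemma 3.3, we use the Banach algebra norms
$$\|u\|_\rho=\sum|u_l|\langle l\rangle^pe^{\rho\sqrt{|l|}} .$$
On any fixed ball, $g,g',g''$ are bounded in these norms, uniformly for $0\le\rho\le1$ and small $\delta$. Put
$$\rho_0=1,\qquad \rho_{j+1}=\rho_j-N_j^{-1/8}\ge\tfrac12,\qquad r_j=N_j^{-\tau-3}.$$
We construct decreasing real sets $\mathcal G_j$, and functions $w_j=\Pi_jw_j$ holomorphic on the complex $r_j$-neighbourhood $O_j$ of $\mathcal G_j$. They will solve the projection $\Pi_j$ of (\ref{u}) and satisfy
\begin{equation}\label{inc}
\|w_0\|_1\le C(N_0,\gamma)\delta^2,\qquad \|w_{j+1}-w_j\|_{\rho_{j+1}}\le\delta^2\exp(-N_j^{1/3}).
\end{equation}
On $O_0$, (\ref{mel}) gives $|1-Q(l)|\ge\frac12\gamma\langle N_0\rangle^{-\nu}$ for the harmonics of $\Pi_0$. So $w_0$ is found by contraction.

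Given $w_j$, put $u_j=v+w_j$ and
$$\mathcal G_{j+1}=\{\xi\in\mathcal G_j:\ \|L_{j+1}(u_j)^{-1}\|\le2N_{j+1}^\tau\}.$$
By (\ref{inc}) and Cauchy's estimates, $w_j$ has Lipschitz constant at most $1$ on the balls of radius $r_{j+1}$ centred in $\mathcal G_{j+1}$. On such a ball $L_{j+1}(u_j)$ varies by $O(N_{j+1}^2r_{j+1})$. Its inverse therefore has norm at most $4N_{j+1}^\tau$ on $O_{j+1}$. Lemma 3.3, with $M=2$ and $\rho=\rho_{j+1}$, bounds this inverse in $\|\cdot\|_{\rho_{j+1}}$ by
$$CN_{j+1}^{\tau+m+p}\exp(N_{j+1}^{1/4})\le\exp(3N_j^{1/4}).$$
The increment $h=w_{j+1}-w_j$ must satisfy
$$L_{j+1}(u_j)h=-\delta^2(\Pi_{j+1}-\Pi_j)g(u_j)-\delta^2\Pi_{j+1}\bigl(g(u_j+h)-g(u_j)-g'(u_j)h\bigr).$$
In $\|\cdot\|_{\rho_{j+1}}$ the first term on the right is at most $C\delta^2\exp(-N_j^{3/8})$. The second is at most $C\delta^2\|h\|^2$, and has Lipschitz constant $O(\delta^2\|h\|)$. Since $1/4<1/3<3/8$, we obtain a contraction of the ball of radius $\delta^2\exp(-N_j^{1/3})$. Its fixed point is holomorphic in $\xi$. By uniqueness it is even, and real for real $\xi$. This completes the induction.

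Choose cutoffs $\chi_j$ equal to $1$ near $\mathcal G_j$, supported in the real $r_j/2$-neighbourhood of $\mathcal G_j$, with $\partial^\beta\chi_j=O(r_j^{-|\beta|})$. Put
$$w=\chi_0w_0+\sum_{j\ge0}\chi_{j+1}(w_{j+1}-w_j).$$
By (\ref{inc}) and Cauchy's estimates, the series converges in $\|\cdot\|_{1/2}$ with all $\xi$-derivatives, and each derivative is $O(\delta^2)$.

On $\mathcal G_j$ we have $\|w-w_j\|_{1/2}\le2\delta^2\exp(-N_j^{1/3})$. So if $\xi\in\mathcal G_j$ satisfies (\ref{fin}), then $\xi\in\mathcal G_{j+1}$. Thus $\xi$ lies in every $\mathcal G_j$, and $w_j\to w$ at $\xi$ with derivatives. We pass to the limit in the equations for $w_j$ and in their derivatives.
\done{Lemma 5.1}

The projection $P$ of the left side of (\ref{u}) is
\begin{equation}\label{bif}
\sum_\alpha A_\alpha\bigl(1-Q_{\alpha\alpha}+\delta^2b_\alpha(\xi)\bigr)\cos\theta^\alpha,\qquad b_\alpha=\frac{2}{A_\alpha}\bigl(g(v+w),\cos\theta^\alpha\bigr).
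\end{equation}
In the $C^1$ norm,
$$b_\alpha=b^0_\alpha(A)+O(\delta),\qquad b_\alpha^0=\tfrac{3c}{4}\bigl(2|A|^2-A_\alpha^2\bigr).$$
As a function of $(A_1^2,\dots,A_m^2)$ the map $b^0$ is linear, with eigenvalues $\frac{3c}4(2m-1)$ and $-\frac{3c}4$. So it is a diffeomorphism of $(1,2)^m$ onto its image. Fix a closed cube $Y$ inside this image.

Let $k^\alpha\in\mathbb R^d$ be the wave vector of the phase $\theta^\alpha$. Fix a closed ball $\mathcal W$ in the space of all $(k^1,\dots,k^m)$, on which the $m$ vectors $(\sqrt{1+|k^\alpha|^2},k^\alpha)$ are linearly independent. Let $\Omega_\delta$ be the interior of the set
$$\bigl\{(k,\omega):\ k\in\mathcal W,\ \ \omega^\alpha=(1+|k^\alpha|^2+\delta^2y_\alpha)^{1/2},\ \ y\in Y\bigr\}.$$

\stmt{Theorem 5.1}{Assume (\ref{V}) and $2\le m\le d+1$. For every $\epsilon_0>0$ and all sufficiently small $\delta$ there are a smooth function
$$\Phi=\delta\sum_\alpha A_\alpha(U)\cos\theta^\alpha+O(\delta^3),\qquad 1\le A_\alpha\le2,$$
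on $\mathbb T^m\times\Omega_\delta$, and a thick set $K$ with $\meas K\ge(1-\epsilon_0)\meas\Omega_\delta$, such that $\Phi$ is a regular family over $K$ with $s=0$. Its Whitham system
\begin{equation}\label{wh}
k_{iT}=\omega_{X^i},\qquad (G\omega)_T=\sum_i(Gk_i)_{X^i},\qquad G_{\alpha\beta}=(\Phi_{\theta^\alpha},\Phi_{\theta^\beta}),
\end{equation}
is non-degenerate. Consequently (\ref{wh}) has a deformation over $K$ in all orders, which is unique up to Miura transformations, and Corollary 2.1 holds.}

Proof. {\it The family.} Write $Q=Q(y,q)$, where $Q_{\alpha\alpha}=1+\delta^2y_\alpha$ and $q$ denotes the off-diagonal entries. Expression (\ref{bif}) vanishes when $y=b(A,Q(y,q))$. By the implicit function theorem this equation has a smooth solution $A(y,q)$, $y\in Y$, which is $C^1$-close to $(b^0)^{-1}(y)$. This defines $\Phi=\delta(v+w)$ on $\Omega_\delta$. Call $(y,q)$ good if $\xi=(A(y,q),Q(y,q))$ lies in $\mathcal G_0$ and satisfies (\ref{fin}). At good points $\Phi$ solves (\ref{prof}).

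\medskip
{\it Measure of the good set.} By Lemma 3.1 and the remark after (\ref{mel}), the condition $\xi\in\mathcal G_0$ excludes a set of $(y,q)$ of measure $O(\gamma^{1/m})$, uniformly in $\delta$. If $N_j^\nu\le c_\gamma\delta^{-2}$ with a small constant $c_\gamma$, then (\ref{mel}) and the Neumann series give $\|L_j^{-1}\|\le2\gamma^{-1}\langle N_j\rangle^\nu\le N_j^\tau$.

For the remaining $j$, consider a segment $Q+\lambda I$ on which $y$ stays in $Y$ and which contains a point with $\xi\in\mathcal G_0$. Its length is $O(\delta^2)$. Along it $\partial_\lambda=\delta^{-2}\sum\partial_{y_\alpha}$, so $|\partial_\lambda W|\le C_1$ with $C_1$ independent of $\delta$. Fix $R$ with $R^2\ge2C_1+2$. On the whole segment, $|1-Q(l)|\ge\frac12\gamma\langle R\rangle^{-\nu}$ for $|l|\le R$, $l\ne\pm e_\alpha$.

Let $\psi$ be a unit eigenvector of $L_j$ with eigenvalue in $[-N_j^{-\tau},N_j^{-\tau}]$. The eigenvalue equation gives $\psi_l=O(\delta^2+N_j^{-\tau})$ for $|l|\le R$. For small $\delta$, at least half of $\|\psi\|^2$ therefore comes from $|l|>R$, and
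$$(\partial_\lambda L_j\,\psi,\psi)\le-R^2/2+C_1\le-1 .$$
The ordered eigenvalues are Lipschitz in $\lambda$, and almost everywhere their derivatives are expressions of this form. So each of them lies in the above interval on a set of $\lambda$ of measure at most $2N_j^{-\tau}$. The total excluded measure in $\lambda$ is
$$O\Bigl(\sum_{N_j^\nu>c_\gamma\delta^{-2}}N_j^{m-\tau}\Bigr)=O(\delta^{2+2/\nu}).$$
In the variables $(y,q)$ this is $O(\delta^{2/\nu})$.

At $\delta=0$ the map $k\mapsto q$ is a submersion on $\mathcal W$, since it is the restriction of $Z\mapsto Q$ to the level set $Q_{\alpha\alpha}=1$. Hence $(k,y)\mapsto(q,y)$ is a submersion uniformly for small $\delta$. Taking $\gamma$ and then $\delta$ small, we find a compact set $K_0\subset\Omega_\delta$ of good points with relative measure at least $1-\epsilon_0/2$.

\medskip
{\it The kernel.} Fix a good point. Suppose first that $h$ is smooth, $Ph=0$ and $(1-P)\Lh h=0$. Then
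$$L_j\Pi_jh=-\Pi_jW(1-\Pi_j)h=O(N_j^{-\infty}),$$
and (\ref{fin}) gives $h=0$.

Now let $\Lh h=0$. The functions $\Phi_{\theta^\alpha}$ belong to the kernel, and $P\Phi_{\theta^\alpha}=-\delta A_\alpha\sin\theta^\alpha$. The functions $u_\beta=\partial_{A_\beta}(v+w)$, taken at fixed $Q$, satisfy $Pu_\beta=\cos\theta^\beta$. They also satisfy $(1-P)\Lh u_\beta=0$, by Lemma 5.1. Subtracting these functions so as to cancel $Ph$, we conclude that
$$h=\sum c_\alpha\Phi_{\theta^\alpha}+\sum c'_\beta u_\beta .$$
Differentiation of (\ref{bif}) gives
$$P\Lh u_\beta=\delta^2\sum_\alpha A_\alpha\,\partial_{A_\beta}b_\alpha\cos\theta^\alpha .$$
The matrix $\partial b/\partial A$ is invertible, so $c'=0$. Thus condition 1) holds on $K_0$, and Theorem 4.1 provides $K$.

\medskip
{\it Non-degeneracy.} The time derivatives enter the first discrepancy through $2\omega\cdot\partial_\theta\Phi_T+\omega_T\cdot\partial_\theta\Phi$. Integration by parts gives
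$$(\Phi_{\theta^\alpha},\ 2\omega\cdot\partial_\theta\Phi_T+\omega_T\cdot\partial_\theta\Phi)=\partial_T(G\omega)_\alpha .$$
The space derivatives are treated in the same way, and we obtain (\ref{wh}). In the $C^1$ norm with respect to $(y,q)$ we have $G=\frac12\delta^2\operatorname{diag}(A_\alpha^2)+O(\delta^4)$. Since $\partial y_\beta/\partial\omega^\beta=2\omega^\beta/\delta^2$,
$$\frac{\partial(G\omega)_\alpha}{\partial\omega^\beta}=\omega^\alpha\omega^\beta\,\frac{\partial A_\alpha^2}{\partial y_\beta}+O(\delta^2).$$
This matrix is invertible for small $\delta$. Theorem 2.1 now applies.
\done{Theorem 5.1}

Remark 1. On $\Omega_\delta$ the form $Q$ has signature $(1,m-1)$, so the set $K$ of Theorem 5.1 is nowhere dense by Theorem 4.2. That theorem concerns solvability for all right-hand sides. It does not exclude cancellations in the particular functions $f_{(j)}$ for integrable equations.

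\medskip
Remark 2. The restriction $m\le d+1$ is needed for (\ref{dio}), which fails for degenerate forms $Q$. Three or more phases on the line are therefore not covered by Sections 3--5. We also make no claim about modulations that cross a fixed resonance away from $K$.

\end{document}
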